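\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Sp}{\mathbb{S}^2}
\begin{document}

\title{Uniqueness at a single frequency for two inverse scattering problems without the phase information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two 3-d phaseless inverse scattering problems with point sources, which were posed by Klibanov and Romanov. The refractive index is only bounded and measurable. Nothing is assumed about geodesic lines, and no linearization, reference scatterer or superposition of incident waves is used. We prove that the modulus of the total wave at one frequency, given on arbitrarily small pieces of a sphere, determines the medium. On the same pieces, the modulus of the scattered wave determines a non-absorbing medium from any bounded infinite set of frequencies. If the index is at least one, then a single arbitrary frequency suffices for the scattered wave as well, provided that sources and receivers range over small open sets or over a slightly deformed sphere. For the scattered wave on the exact sphere, we prove uniqueness at a single frequency only when that frequency is low.
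\end{abstract}

\textbf{AMS classification codes:} 35R30.

\section{Introduction}

When a cell or a nanostructure is probed by light or by X-rays, the detector records only the squared modulus of the field. This leads to Phaseless Inverse Scattering Problems (PISPs), in which the refractive index in the Helmholtz equation is sought from intensities alone. The intensity may be that of the scattered wave (PISP1) or that of the total wave (PISP2). When the phase is available, one frequency determines an arbitrary bounded medium \cite{Nach,Nov88,Ramm}. We ask whether the loss of the phase has to be compensated by more frequencies and by stronger hypotheses.

Uniqueness theorems for PISPs go back to \cite{KS} in the 1-d case and to \cite{K14} in the 3-d case. Klibanov and Romanov \cite{KR16} placed sources and receivers on a sphere and used all large frequencies. They assumed that the index $n$ belongs to $C^{15}$, that $n\geq1$, and that any two points are joined by a single geodesic line. Their Theorem 2 gives uniqueness for the PISP1 once the remainder of a high frequency expansion is dropped. The PISP2 is treated there in a linearized form.

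These approximations were later removed, in \cite{K17} for the total wave (with receivers in small balls) and in \cite{KR17} for the scattered wave. Both papers need an interval of frequencies and keep the three hypotheses on $n$. Kokurin \cite{Kok} proved uniqueness from the moduli of solutions in a spatially non-overdetermined setting, with sources on a segment and receivers in a planar domain.

The results known to us at a fixed frequency are of two kinds. Those of the first kind use superpositions of two incident waves or known reference objects, see \cite{XZZ18,XZZ20,ZSGL} and the recent overview in \cite{SY}. Those of the second kind use the total wave on an exterior region, a ray or a plane, where the incident wave serves as a reference beam near infinity \cite{Nov15,Nov24}. Approximate formulas of this kind for a spherical incident wave are given in \cite{NS}. Neither approach covers individual point sources and receivers on one sphere, or the scattered wave of individual sources.

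The \emph{main novelty} of this paper is that both problems are treated at a single frequency, for merely bounded coefficients. We show that the PISP2 on a sphere has at most one solution at any fixed frequency, even for absorbing media and local data (Theorem 1). For the PISP1 on a sphere we remove all three hypotheses of \cite{KR16,KR17}, and we need only local data and a bounded sequence of distinct frequencies (Theorem 2). One low frequency suffices if $n\geq1$ (Theorem 3). Finally, for $n\geq1$ the PISP1 has at most one solution at any fixed frequency if sources and receivers range over sets of uniqueness for analytic functions (Theorem 4). Examples of such sets are small balls and suitable arbitrarily small deformations of the sphere.

Several of our tools are classical. The low frequency limit in Theorem 2 is due to Lavrent'ev \cite{Lav}, and the harmonic exponentials used there are Calder\'on's \cite{Cal}. Theorem 3 adapts the contraction argument of Newton and Martin \cite{New,Mar}. Theorem 4 uses the Atkinson--Wilcox expansion \cite{Wil}, which is also the basis of \cite{Nov24}, a transport of intensity equation \cite{Tea}, and an argument with a holomorphic differential in the manner of Hopf \cite{Hopf}. A sign condition on the medium was used to exclude a conjugate solution in \cite{XZZ18}. Phase retrieval for single solutions of the Helmholtz equation was studied in \cite{JP}.

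One case remains open. We neither prove nor disprove uniqueness for the PISP1 when the surface is an exact sphere and the single frequency is arbitrary. Also, our arguments rely on analytic continuation, and we make no claim about stability.

Section 2 states the problems, and section 3 collects facts about the forward problem. The PISP2 is solved in section 4. Section 5 deals with the PISP1 on the sphere, and section 6 with the PISP1 at an arbitrary single frequency.

\section{Problem statement}

Let $0<R<B$. Put $\Omega=\{|x|<R\}$, $E=\{|x|>R\}$ and $S=\{|x|=B\}$ in $\mathbb{R}^3$, and let $\Sp$ be the unit sphere. We write $n^2=1+\beta$ and assume that
\begin{equation}\label{class}
\beta\in L^\infty(\mathbb{R}^3),\qquad \Re\beta>-1,\qquad \Im\beta\geq0,\qquad \beta=0\ \text{ outside }\Omega .
\end{equation}
Coefficients that agree almost everywhere are identified. For $k>0$ and $y\in E$ let $u(x,y,k)$ be the solution of
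\begin{equation}\label{helm}
\Delta u+k^2n^2(x)u=-\delta(x-y),\qquad \partial_ru-iku=o(r^{-1})\ \text{ as } r=|x|\to\infty .
\end{equation}
The radiation condition in \cite{KR16} has the opposite sign. For real $\beta$ this conjugates $u$ and does not affect the data. The incident wave and the scattered wave are
\[
u_0(x,y,k)=\frac{e^{ik|x-y|}}{4\pi|x-y|},\qquad w=u-u_0 .
\]
We omit $k$ when it is fixed. Let $\Gamma,\Gamma'\subset E$ be the sets of receivers and of sources, and let $\mathcal N\subset(0,\infty)$ be the set of frequencies.

\medskip
\textbf{PISP1}. \emph{Find $\beta$ from the values $|w(x,y,k)|^2$ for $x\in\Gamma$, $y\in\Gamma'$, $k\in\mathcal N$.}

\medskip
\textbf{PISP2}. \emph{Find $\beta$ from the values $|u(x,y,k)|^2$ for $x\in\Gamma$, $y\in\Gamma'$, $x\neq y$, $k\in\mathcal N$.}

\medskip
The setting of \cite{KR16} is $\Gamma=\Gamma'=S$, $\mathcal N=[k_0,\infty)$ and $\beta\geq0$. In sections 4 and 5, $\Gamma$ and $\Gamma'$ are arbitrary nonempty relatively open subsets of $S$, possibly disjoint. In section 6 they are \emph{sets of uniqueness}, that is, a real analytic function in $E$ which vanishes on one of them vanishes identically. Below ``analytic'' means ``real analytic''.

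\medskip
\textbf{Remark}. Every nonempty open subset of $E$ is a set of uniqueness. So is every smooth piece of surface $\Gamma$ which is nowhere analytic. Indeed, suppose that an analytic function $h\not\equiv0$ vanishes on $\Gamma$, and let $N$ be its smallest order of vanishing at points of $\Gamma$. Some derivative of $h$ of order $N-1$ vanishes on $\Gamma$ and has a nonzero gradient at a point of $\Gamma$. Then $\Gamma$ is analytic near that point. Thus $S$ can be turned into a set of uniqueness by a deformation which is supported in an arbitrarily small cap and is arbitrarily small in $C^\infty$.

\section{Auxiliary facts about the forward problem}

\subsection{The form of the scattered wave}

On $L^2(\Omega)$ we use the bilinear form $\langle\varphi,\psi\rangle=\int_\Omega\varphi\psi\,dz$ and the scalar product $(\varphi,\psi)=\langle\varphi,\bar\psi\rangle$. Let $K=K_k$ be the compact operator in $L^2(\Omega)$ with the kernel $u_0$, and let $q=k^2\beta$. The operator $I-Kq$ is invertible for every $k>0$ \cite[Chapter 6]{Kir}, and trivially for $k=0$. Put $T=q(I-Kq)^{-1}$. The Lippmann--Schwinger equation gives
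\begin{equation}\label{w}
w(x,y,k)=\langle Tu_0(\cdot,y,k),u_0(\cdot,x,k)\rangle,\qquad x,y\in E.
\end{equation}
The scattering amplitude is
\[
f(\theta,\omega)=\frac1{4\pi}\langle Te^{ik\omega\cdot z},e^{-ik\theta\cdot z}\rangle,\qquad \theta,\omega\in\Sp .
\]
For an outgoing wave $v$ we write $v(r\theta)=r^{-1}e^{ikr}v^\infty(\theta)+O(r^{-2})$. Let $U$ be the integral operator in $L^2(S)$ with the kernel $u(x,y)$, and let $\Im U=(U-U^*)/(2i)$.

\medskip
\textbf{Lemma 1}. \emph{Let $\beta$ satisfy \eqref{class}.}

(a) \emph{We have $\langle T\varphi,\psi\rangle=\langle\varphi,T\psi\rangle$. The function $w$ is symmetric in $x,y$ and analytic in $(x,y,k)\in E\times E\times[0,\infty)$.}

(b) \emph{The operator $\Im U$ has the kernel $\Im u$ and is nonnegative. If $\beta$ is real, then $((\Im U)\varphi,\varphi)_{L^2(S)}=k\|v^\infty\|_{L^2(\Sp)}^2$, where $v=\int_Su(\cdot,y)\varphi(y)\,dS_y$.}

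(c) \emph{If $\beta$ is real, then for all $\varphi\in L^2(\Omega)$}
\begin{equation}\label{opt}
\Im(T\varphi,\varphi)=\frac{k}{16\pi^2}\int_{\Sp}|\langle T\varphi,e^{-ik\theta\cdot z}\rangle|^2\,d\theta .
\end{equation}

\textbf{Proof}. (a) The kernel of $K$ is symmetric and $q(I-Kq)^{-1}=(I-qK)^{-1}q$, so $T$ is symmetric. The operator $K_k$ is entire in $k$. Hence $T$ is analytic near every $k\geq0$. The map $(x,k)\mapsto u_0(\cdot,x,k)\in L^2(\Omega)$ is analytic for $x\in E$, and it remains to use \eqref{w}.

(b) The statement about the kernel follows from the symmetry of $u$. For smooth $\varphi$ we have $v\in H^1_{\rm loc}$ and $\Delta v+k^2n^2v=-\varphi\,\delta_S$. Multiply by $\bar v$, integrate over a large ball, take imaginary parts and let the radius tend to infinity. We obtain
\[
\Im\int_Sv\bar\varphi\,dS=k\|v^\infty\|^2+k^2\int_\Omega(\Im\beta)|v|^2\,dz .
\]
The general case follows by density.

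(c) Let $h=T\varphi$ and $v=\varphi+Kh$, so that $h=qv$. Then $(h,\varphi)=(qv,v)-(h,Kh)$, and hence $\Im(h,\varphi)=\Im(Kh,h)$. Now \eqref{opt} follows from
\begin{equation}\label{sinc}
\frac{\sin k|x|}{|x|}=\frac{k}{4\pi}\int_{\Sp}e^{ik\theta\cdot x}\,d\theta .\qquad\square
\end{equation}

\subsection{Connection with the problem with the phase information}

We use the following theorem of Nachman, Novikov and Ramm \cite{Nach,Nov88,Ramm}. A proof for bounded coefficients is given in \cite[Chapter 6]{Kir}.

\medskip
\textbf{Theorem A}. \emph{If two coefficients satisfying \eqref{class} have the same scattering amplitude on $\Sp\times\Sp$ for one $k>0$, then they coincide.}

\medskip
Throughout, an index $j=1,2$ marks the objects that correspond to a coefficient $\beta_j$. Suppose that $w_1=w_2$ on $S\times S$ for one $k$. Uniqueness for the exterior Dirichlet problem, applied in $x$ and then in $y$, gives $w_1=w_2$ for $|x|,|y|\geq B$. Letting $|x|,|y|\to\infty$ in \eqref{w}, we get $f_1=f_2$. Therefore
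\begin{equation}\label{phased}
w_1=w_2\ \text{ on }S\times S\text{ for one }k>0\quad\Longrightarrow\quad\beta_1=\beta_2 .
\end{equation}

\section{Solution of the PISP2 at a single frequency via analytic continuation}

Fix $k>0$. The function $|u|^2$ is analytic on the connected set $\{(x,y)\in S\times S:x\neq y\}$. Hence the data determine it on this whole set.

\subsection{Reconstruction of the function $\Re u$}

Fix $y\in S$ and a great circle $x(t)$ of $S$, parametrized by the angle $t\in\mathbb{R}$, with $x(0)=y$. Put $\rho(t)=2B\sin(t/2)$ and
\[
J(t)=\bigl|e^{ik\rho(t)}+4\pi\rho(t)\,w(x(t),y)\bigr|^2 .
\]
By Lemma 1(a), $J$ is analytic on $\mathbb{R}$. For $0<t<2\pi$ we have $\rho(t)=|x(t)-y|$, and so $J(t)=16\pi^2\rho^2(t)|u(x(t),y)|^2$. Thus the data determine $J$ on $(0,2\pi)$, and therefore on $\mathbb{R}$.

Expanding the square, we have
\[
J=1+8\pi\rho\,(\cos(k\rho)\Re w+\sin(k\rho)\Im w)+16\pi^2\rho^2|w|^2 .
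\]
After a full turn the point $x(t)$ returns to its place, while $\rho(t)$ changes sign. Only one term of the last formula is odd in $\rho$. Consequently,
\begin{equation}\label{re}
J(t)-J(t+2\pi)=16\pi\rho(t)\cos(k\rho(t))\,\Re w(x(t),y).
\end{equation}
The zeros of $\rho\cos(k\rho)$ on the $t$-axis are isolated, and any two points of $S$ lie on a great circle. Hence \eqref{re} determines $\Re w$ on $S\times S$, and with it $\Re u$ for $x\neq y$.

\subsection{Reconstruction of the functions $\Im u$ and $\beta$}

We now know $(\Im u)^2=|u|^2-(\Re u)^2$. The function
\[
\Im u=\frac{\sin k|x-y|}{4\pi|x-y|}+\Im w
\]
is analytic on all of $S\times S$, the diagonal included. A product of two analytic functions on a connected manifold vanishes only if one of them does. Hence $\Im u$ is determined up to one common sign.

By Lemma 1(b), $\Im u$ is the kernel of a nonnegative operator. A nonzero kernel and its negative cannot both have this property, so the sign is determined too. Thus $w$ is known on $S\times S$, and \eqref{phased} gives the following result.

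\medskip
\textbf{Theorem 1} (uniqueness). \emph{Let $k>0$, and let $\Gamma,\Gamma'$ be nonempty open subsets of $S$. Suppose that $\beta_1,\beta_2$ satisfy \eqref{class} and that $|u_1(x,y,k)|=|u_2(x,y,k)|$ for all $x\in\Gamma$, $y\in\Gamma'$, $x\neq y$. Then $\beta_1=\beta_2$.}

\section{The PISP1 on the sphere}

In this section $\beta_1,\beta_2$ are real valued and generate the same data of the PISP1. We write $\Phi(x,y)=(4\pi|x-y|)^{-1}$.

\subsection{A bounded infinite set of frequencies}

Let $\mathcal N$ be bounded and infinite, so that it has a limit point in $[0,\infty)$. By Lemma 1(a), $|w_1|=|w_2|$ on $S\times S\times[0,\infty)$. By \eqref{w}, as $k\to0$,
\[
w_j=k^2L\beta_j+O(k^3),\qquad (L\beta)(x,y)=\int_\Omega\beta(z)\Phi(x,z)\Phi(z,y)\,dz .
\]
The functions $L\beta_j$ are real valued and analytic on $S\times S$, and their squares are equal. Hence $L(\beta_1-\beta_2)=0$ or $L(\beta_1+\beta_2)=0$ on $S\times S$.

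The map $\gamma\mapsto L\gamma|_{S\times S}$ is injective on $L^\infty(\Omega)$. Indeed, if $Y$ is a spherical harmonic of degree $l$, then $\int_S\Phi(x,z)Y(x/B)\,dS_x$ is a nonzero multiple of $|z|^lY(z/|z|)$ for $z\in\Omega$. So $L\gamma=0$ implies that $\int_\Omega\gamma H_+H_-\,dz=0$ for all harmonic polynomials $H_\pm$, and then for all entire harmonic functions. Take $H_\pm=\exp((i\xi\pm\eta)\cdot z/2)$ with $\xi,\eta\in\mathbb{R}^3$, $\eta\perp\xi$ and $|\eta|=|\xi|$. We see that the Fourier transform of $\gamma$ vanishes.

Thus $\beta_2=\pm\beta_1$. Suppose that $\beta_2=-\beta_1\neq0$. Since $T=q+qKq+O(k^6)$, we have
\[
w_1-w_2=2k^2L\beta_1+O(k^3),\qquad w_1+w_2=2k^4M+O(k^5),
\]
where $M(x,y)=\langle K_0\beta_1\Phi(\cdot,y),\beta_1\Phi(\cdot,x)\rangle$ is real. Therefore
\[
0=|w_1|^2-|w_2|^2=4k^6\,(L\beta_1)\,M+O(k^7).
\]
Here $L\beta_1\not\equiv0$ by injectivity, and $M(y,y)>0$ because the Newtonian kernel is positive definite. Both factors are analytic on $S\times S$, so we have a contradiction. This proves

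\medskip
\textbf{Theorem 2} (uniqueness). \emph{Let $\Gamma,\Gamma'$ be nonempty open subsets of $S$, and let $\mathcal N\subset(0,\infty)$ be bounded and infinite. Suppose that real valued $\beta_1,\beta_2$ satisfy \eqref{class} and that $|w_1|=|w_2|$ on $\Gamma\times\Gamma'\times\mathcal N$. Then $\beta_1=\beta_2$.}

\subsection{A single low frequency}

Now let $\mathcal N=\{k\}$ and assume that
\begin{equation}\label{low}
kB\leq\frac1{10},\qquad 0\leq\beta_j\leq\frac1{4k^2R^2},\quad j=1,2 .
\end{equation}
Again $|w_1|=|w_2|$ on $S\times S$. Write $w_j=a_j+ib_j$ with real $a_j,b_j$.

We first estimate $a_1-a_2$ by $b_1-b_2$. The triangle inequality gives
\[
\Phi(z,\zeta)\Phi(\zeta,y)\leq\Phi(z,y)\bigl(\Phi(z,\zeta)+\Phi(\zeta,y)\bigr),
\]
and $\int_\Omega\Phi(z,\zeta)\,d\zeta\leq R^2/2$ for all $z$. Hence the $m$-th term of the Neumann series for $u_j$ is at most $4^{-m}\Phi$ in modulus, and
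\begin{equation}\label{neu}
|u_j-u_0|\leq\Phi/3=|u_0|/3 .
\end{equation}
For $x,y\in S$ we have $w_j(x,y)=\int_\Omega q_j(z)u_0(x,z)u_j(z,y)\,dz$ with $q_j\geq0$. The argument of the integrand is at most $4kB+\arcsin(1/3)<\pi/4$ in modulus. Thus $|b_j|\leq a_j$. Since $a_1^2-a_2^2=b_2^2-b_1^2$, it follows that
\begin{equation}\label{ab}
|a_1-a_2|\leq|b_1-b_2|\quad\text{on }S\times S .
\end{equation}

Next we estimate $b_1-b_2$. Let $\mathcal F:L^2(S)\to L^2(\Sp)$ map the trace on $S$ of an outgoing wave $v$ to $v^\infty$. On spherical harmonics of degree $l$ its norm is $(kB|h_l^{(1)}(kB)|)^{-1}$. The spherical Hankel functions satisfy $t|h_l^{(1)}(t)|\geq1$, so $\|\mathcal F\|\leq1$. By Lemma 1(b), $\Im U_j=kU_j^*\mathcal F^*\mathcal FU_j$. Hence
\[
\Im U_1-\Im U_2=k(U_1-U_2)^*\mathcal F^*\mathcal FU_1+kU_2^*\mathcal F^*\mathcal F(U_1-U_2).
\]
By \eqref{neu} and the equality $\int_S\Phi(x,y)\,dS_y=B$ for $x\in S$, we have $\|U_j\|\leq4B/3$. Taking Hilbert--Schmidt norms and using \eqref{ab}, we obtain, in the norm of $L^2(S\times S)$,
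\[
\|b_1-b_2\|\leq\frac83kB\,\|w_1-w_2\|\leq\frac{4\sqrt2}{15}\,\|b_1-b_2\| .
\]
So $b_1=b_2$ and $a_1=a_2$. By \eqref{phased} we have proved

\medskip
\textbf{Theorem 3} (uniqueness). \emph{Let $\Gamma,\Gamma'$ be nonempty open subsets of $S$. Suppose that $k>0$ and $\beta_1,\beta_2$ satisfy \eqref{class} and \eqref{low}, and that $|w_1|=|w_2|$ on $\Gamma\times\Gamma'$ for this $k$. Then $\beta_1=\beta_2$.}

\section{The PISP1 at an arbitrary single frequency}

In this section $k>0$ is arbitrary and fixed, $\beta_1,\beta_2$ are real valued, and $\Gamma,\Gamma'$ are sets of uniqueness. We assume that $|w_1|=|w_2|$ on $\Gamma\times\Gamma'$. Analytic continuation in $x$ and then in $y$ gives $|w_1|=|w_2|$ on $E\times E$.

\subsection{Continuation of the data through infinity}

Let $\mathcal M=(-1/R,1/R)\times\Sp$. For $p=(s,\theta)\in\mathcal M$ write $-p=(-s,-\theta)$ and define
\[
e_p(z)=\frac1{\ell}\exp\Bigl(ik\,\frac{s|z|^2-2\theta\cdot z}{1+\ell}\Bigr),\qquad \ell=|\theta-sz|,\quad z\in\overline\Omega .
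\]
The map $p\mapsto e_p\in C(\overline\Omega)$ is analytic on $\mathcal M$. Direct calculation shows that
\begin{equation}\label{e1}
u_0(z,\theta/s)=\frac{se^{ik/s}}{4\pi}\,e_p(z)\ \ (s>0),\qquad e_{-p}=\overline{e_p},
\end{equation}
\begin{equation}\label{e2}
e_{(0,\theta)}=e^{-ik\theta\cdot z},\qquad \partial_se_p\big|_{s=0}=\frac1{2ik}\Delta_\theta e^{-ik\theta\cdot z},
\end{equation}
where $\Delta_\theta$ is the Laplace--Beltrami operator on $\Sp$. Put
\[
G_j(p,p')=\frac1{4\pi}\langle T_je_{-p'},e_p\rangle .
\]
Then $G_j((0,\theta),(0,\omega))=f_j(\theta,\omega)$. Lemma 1(a) gives the reciprocity relation
\begin{equation}\label{rec}
f_j(\theta,\omega)=f_j(-\omega,-\theta).
\end{equation}
By \eqref{w} and \eqref{e1}, $|G_1|=|G_2|$ when $s>0>s'$. Since $\mathcal M$ is connected and $G_j$ is analytic,
\begin{equation}\label{mod}
|G_1|=|G_2|\quad\text{on }\mathcal M\times\mathcal M .
\end{equation}
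In particular $|f_1|=|f_2|$. Differentiate the square of \eqref{mod} in $s$ at $s=s'=0$ and use \eqref{e2}. This gives the first of the following identities, and the second follows from it by \eqref{rec}:
\begin{equation}\label{tie}
\Im(\bar f_1\Delta_\theta f_1)=\Im(\bar f_2\Delta_\theta f_2),\qquad
\Im(\bar f_1\Delta_\omega f_1)=\Im(\bar f_2\Delta_\omega f_2).
\end{equation}

Next, \eqref{opt} with $\varphi=e_{-p}$ reads
\begin{equation}\label{opt2}
\Im G_j(p,p)=\frac k{4\pi}\int_{\Sp}|G_j((0,\theta),p)|^2\,d\theta .
\end{equation}
By \eqref{mod}, the functions $G_1(p,p)$ and $G_2(p,p)$ have the same imaginary part and the same modulus. Their real parts are analytic. Hence at least one of the following holds:
\begin{align}
G_1(p,p)&=G_2(p,p)\quad\text{for all }p\in\mathcal M,\label{A}\\
\Re G_1(p,p)&=-\Re G_2(p,p)\quad\text{for all }p\in\mathcal M.\label{B}
\end{align}
We show in subsections 6.2 and 6.3 that \eqref{A} implies $\beta_1=\beta_2$. The case \eqref{B} is treated in subsection 6.4.

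\subsection{A relation between opposite directions}

The next lemma shows that the intensity of an outgoing wave determines its relative phase in opposite directions.

\medskip
\textbf{Lemma 2}. \emph{Let $h_1,h_2\in L^2(\Omega)$, $F_j(p)=\langle h_j,e_p\rangle$ and $g_j(\theta)=F_j(0,\theta)$. If $|F_1|=|F_2|$ on $\mathcal M$, then}
\[
g_1(\theta)\overline{g_1(-\theta)}=g_2(\theta)\overline{g_2(-\theta)},\qquad\theta\in\Sp .
\]

\textbf{Proof}. Using \eqref{sinc}, put
\[
W_j(x)=\int_\Omega\frac{\sin k|x-z|}{|x-z|}h_j(z)\,dz=\frac k{4\pi}\int_{\Sp}g_j(\theta)e^{ik\theta\cdot x}\,d\theta,
\]
and let $D=|W_1|^2-|W_2|^2$. We compute the Fourier transform $\hat D(\xi)=\int D(x)e^{-ik\xi\cdot x}dx$ of this bounded function in two ways.

Let $x=r\theta$, $r>R$ and $p=(1/r,\theta)$. By \eqref{e1},
\[
2irW_j(x)=e^{ikr}F_j(p)-e^{-ikr}F_j(-p).
\]
The terms $|F_j(\pm p)|^2$ cancel in $D$. Thus $D=r^{-2}\sum_\pm e^{\pm2ikr}c_\pm(1/r,\theta)$ with functions $c_\pm$ that are smooth on $\mathcal M$. Let $\chi(r)$ be smooth, equal to $0$ for $r<2R$ and to $1$ for $r>3R$. Up to a smooth function, $\hat D$ is the sum of the two oscillatory integrals
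\[
\int_{\Sp}\int_0^\infty\chi(r)c_\pm(1/r,\theta)\,e^{ikr(\pm2-\xi\cdot\theta)}\,dr\,d\theta .
\]
For $|\xi|<2$ the factor $\pm2-\xi\cdot\theta$ does not vanish. After $m\geq1$ integrations by parts in $r$ the amplitude is $O(r^{-m-1})$. Hence $\hat D$ is a $C^\infty$ function in the ball $|\xi|<2$.

On the other hand, parametrize pairs of unit vectors by
\[
\theta_\pm=\sqrt{1-t^2/4}\;\eta\pm t\nu/2,\qquad 0<t<2,\quad \nu,\eta\in\Sp,\quad\eta\perp\nu .
\]
Then $\theta_+-\theta_-=t\nu$ and $d\theta_+d\theta_-=t\,dt\,d\nu\,d\eta$, where $d\eta$ is the arc length on the circle $\eta\perp\nu$. For $|t|\leq2$ define
\[
A(t,\nu)=\int_{\eta\perp\nu}\Bigl(g_1(\theta_+)\overline{g_1(\theta_-)}-g_2(\theta_+)\overline{g_2(\theta_-)}\Bigr)d\eta .
\]
This function is continuous, it is analytic in $t\in(-2,2)$, and $A(-t,-\nu)=A(t,\nu)$. The second formula for $W_j$ gives
\[
D(x)=\frac{k^2}{16\pi^2}\int_{|\xi|<2}e^{ik\xi\cdot x}\mu(\xi)\,d\xi,\qquad \mu(\xi)=\frac{A(|\xi|,\xi/|\xi|)}{|\xi|}.
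\]
So $\mu$ is a constant multiple of $\hat D$, and it extends smoothly to $\xi=0$. Therefore $t\mu(t\nu)=\operatorname{sign}(t)A(t,\nu)$ extends smoothly to $t=0$. This forces all $t$-derivatives of $A$ to vanish at $t=0$, and so $A\equiv0$. At $t=2$ we have $\theta_\pm=\pm\nu$, and the equality $A(2,\nu)=0$ is the assertion. $\square$

\subsection{Determination of the scattering amplitude}

\textbf{Lemma 3}. \emph{If \eqref{A} holds, then $f_1=f_2$, and hence $\beta_1=\beta_2$.}

\medskip
\textbf{Proof}. Suppose that $f_1\neq f_2$. Since $|f_1|=|f_2|$, we have $f_1\not\equiv0$. By \eqref{opt2} and analyticity, the set $O=\{\omega:f_1(\omega,\omega)\neq0\}$ is open and dense in $\Sp$.

\emph{Step 1: the phase difference is symmetric.} Let $m=f_2/f_1$ on the open dense set where $f_1\neq0$, so that $|m|=1$. Lemma 2 with $h_j=T_je^{ik\omega\cdot z}$ gives $m(-\theta,\omega)=m(\theta,\omega)$. Together with \eqref{rec} this yields, on an open dense set,
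\[
m(\theta,\omega)=m(-\theta,\omega)=m(-\omega,\theta)=m(\omega,\theta).
\]
By \eqref{A}, $m(\omega,\omega)=1$ for $\omega\in O$. Near each such point $(\omega,\omega)$ we can therefore write $m=e^{i\phi}$, where $\phi$ is real valued, analytic, symmetric and zero on the diagonal. It follows that $\nabla_\theta\phi=0$ on the diagonal.

Identities \eqref{tie} now say that $\operatorname{div}(|f_1|^2\nabla\phi)=0$ in each of the variables $\theta,\omega$. Hence the real function $\psi=|f_1|\phi$ satisfies
\begin{equation}\label{two}
\Delta_\theta\psi=\frac{\Delta_\theta|f_1|}{|f_1|}\,\psi,\qquad
\Delta_\omega\psi=\frac{\Delta_\omega|f_1|}{|f_1|}\,\psi .
\end{equation}

\emph{Step 2: the leading term on the diagonal.} For each $\omega\in\Sp$ expand $(f_2-f_1)(\cdot,\omega)$ in a Taylor series at $\theta=\omega$. Let $N$ be the least degree for which the homogeneous term is nonzero for some $\omega$. It is finite by analyticity. Denote the term of degree $N$ by $P_\omega$. It is a polynomial on the tangent plane at $\omega$, and it does not depend on the coordinates, because all lower terms vanish. Let $H(\omega)$ be the mean value of $|P_\omega|^2$ over the unit circle of that plane. Then $H$ is smooth on all of $\Sp$, $H\geq0$ and $H\not\equiv0$.

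For $\omega\in O$ we have $f_2-f_1=f_1(e^{i\phi}-1)$. By Step 1 and the density of $O$, $N\geq2$. Moreover, for $\omega\in O$ the function $\psi(\cdot,\omega)$ vanishes at $\theta=\omega$ to order at least $N$, and its term of degree $N$ has the same modulus as $P_\omega$.

\emph{Step 3: this term is holomorphic.} Near a point of $O$ use one stereographic complex coordinate, with values $z$ at $\theta$ and $\zeta$ at $\omega$. The metric is $\lambda^2(z)|dz|^2$, where $\lambda(z)=2/(1+|z|^2)$. Put $d=z-\zeta$ and write
\[
\psi=\sum_{a+b\geq N}c_{ab}(\zeta)\,d^a\bar d^{\,b}.
\]
By \eqref{two}, both $\partial_z\partial_{\bar z}\psi$ and $\partial_\zeta\partial_{\bar\zeta}\psi$ are $O(|d|^N)$. The first of these facts gives $ab\,c_{ab}=0$ for $a+b\leq N+1$. Since $\psi$ is real,
\[
\psi=2\Re\bigl(c(\zeta)d^N+\tilde c(\zeta)d^{N+1}\bigr)+O(|d|^{N+2})
\]
with an analytic remainder. Applying $\partial_\zeta\partial_{\bar\zeta}$ at fixed $z$, we get
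\[
\partial_\zeta\partial_{\bar\zeta}\psi=-2N\Re\bigl((\partial_{\bar\zeta}c)\,d^{N-1}\bigr)+O(|d|^N).
\]
Thus $\Re((\partial_{\bar\zeta}c)d^{N-1})=0$ for all $d$. Because $N\geq2$, this implies that $\partial_{\bar\zeta}c=0$.

\emph{Step 4: the maximum principle.} In these coordinates $H=2|c|^2\lambda^{-2N}$. The function $\log|c|$ is harmonic where $c\neq0$, and $\Delta_\omega\log\lambda=-1$. Hence $\Delta_\omega\log H=2N$ on $O\cap\{H>0\}$. Since $O$ is dense and $H$ is smooth, the same equality holds on the whole set $\{H>0\}$. This is impossible at a point where $H$ attains its maximum. So $f_1=f_2$, and Theorem A applies. $\square$

\subsection{The choice of the sign}

\textbf{Lemma 4}. \emph{If $\beta_1,\beta_2\geq0$ and \eqref{B} holds, then $\beta_1=\beta_2=0$.}

\medskip
\textbf{Proof}. Suppose that $Q=q_1+q_2\neq0$. We have $T_j=q_j+q_j(I-Kq_j)^{-1}Kq_j$ and $0\leq q_j\leq Q$. Hence
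\[
T_1+T_2=\sqrt Q\,(I+C)\sqrt Q
\]
with a compact operator $C$. Put $v(y)=\sqrt Q\,u_0(\cdot,y)\in L^2(\Omega)$. By \eqref{e1} and \eqref{B},
\[
\Re((I+C)v(y),v(y))=0,\qquad y\in E .
\]
The function $v$ solves the Helmholtz equation in $y$. For any such function and any bounded operator $A$,
\[
\bigl(\tfrac12\Delta_y+k^2\bigr)(Av,v)=\sum_{i=1}^3(A\partial_iv,\partial_iv).
\]
Apply this identity $m$ times and then fix $y\in E$. We get
\begin{equation}\label{sum}
\sigma_m+\Re\sum_\alpha(C\partial_\alpha v,\partial_\alpha v)=0,\qquad \sigma_m=\sum_\alpha\|\partial_\alpha v\|^2,
\end{equation}
where $\alpha$ runs over $\{1,2,3\}^m$ and $\partial_\alpha=\partial_{\alpha_1}\cdots\partial_{\alpha_m}$ acts on $y$. We show that the second term in \eqref{sum} is $o(\sigma_m)$ as $m\to\infty$.

Let $r=|z-y|$ and $\rho_m(z)=\sum_\alpha|\partial_\alpha v(z)|^2$, so that $\sigma_m=\int_\Omega\rho_m\,dz$. The same identity, applied pointwise in $z$, and the formula $\Delta^jr^{-2}=(2j)!\,r^{-2j-2}$ give
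\[
\rho_m=Q\,\bigl(\tfrac12\Delta_y+k^2\bigr)^m(4\pi r)^{-2}
=\frac{(2m)!\,Q}{16\pi^22^mr^{2m+2}}\sum_{j=0}^m\binom mj\frac{(2m-2j)!}{(2m)!}(2k^2r^2)^j .
\]
The last sum lies between $1$ and $e^{2k^2r^2}$. In particular, $\sigma_m>0$.

Let $r_0>0$ be the distance from $y$ to the essential support of $Q$, and let $\Omega_\varepsilon=\{z\in\Omega:Q(z)>0,\ r<r_0+\varepsilon\}$. The measure of $\Omega_\varepsilon$ is positive and tends to zero with $\varepsilon$. Comparing the integrals of $\rho_m$ over $\Omega\setminus\Omega_\varepsilon$ and over $\Omega_{\varepsilon/2}$, we obtain
\[
\int_{\Omega\setminus\Omega_\varepsilon}\rho_m\,dz\leq C_\varepsilon\Bigl(\frac{r_0+\varepsilon/2}{r_0+\varepsilon}\Bigr)^{2m}\sigma_m ,
\]
where $C_\varepsilon$ does not depend on $m$. For every $g\in L^2(\Omega)$ the Cauchy--Schwarz inequality gives
\[
\sum_\alpha|(\partial_\alpha v,g)|^2\leq2\|g\|_{L^2(\Omega_\varepsilon)}^2\,\sigma_m+2\|g\|^2\int_{\Omega\setminus\Omega_\varepsilon}\rho_m\,dz .
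\]
Letting $m\to\infty$ and then $\varepsilon\to0$, we see that the left side is $o(\sigma_m)$. Hence $\sum_\alpha(C\partial_\alpha v,\partial_\alpha v)=o(\sigma_m)$ for every operator $C$ of finite rank. By approximation in the operator norm, this holds for every compact $C$. This contradicts \eqref{sum}. $\square$

\medskip
Lemmata 3 and 4 show that two nonnegative coefficients with the same data coincide. Now take any three real valued coefficients with the same data. Their functions $\Re G_j(p,p)$ agree up to sign, so two of the three satisfy \eqref{A}. These two coincide by Lemma 3. We have proved the last result of the paper.

\medskip
\textbf{Theorem 4} (uniqueness). \emph{Let $k>0$ be arbitrary, and let $\Gamma,\Gamma'\subset E$ be sets of uniqueness, for instance nonempty open sets or smooth nowhere analytic pieces of surfaces. Suppose that $\beta_1,\beta_2\geq0$ satisfy \eqref{class} and that $|w_1(x,y,k)|=|w_2(x,y,k)|$ for all $x\in\Gamma$, $y\in\Gamma'$. Then $\beta_1=\beta_2$. Without the sign condition, at most two real valued coefficients satisfying \eqref{class} can generate the same data.}

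\end{document}
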